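\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\set}[2]{\{#1 \mid #2\}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\DC}{\mathbf{DC}}
\newcommand{\DCR}{\mathbf{DC}_{\R}}
\newcommand{\ACR}{\mathbf{AC}_{\om}(\R)}
\newcommand{\CMC}{\mathbf{CMC}}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\newcommand{\Smul}{\v{S}mulian}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\qedsymbol}{$\dashv$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

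\begin{document}

\title[Minimal invariant sets and choice]{The exact amount of choice for minimal invariant sets in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{minimal invariant sets, non-expansive mappings, fixed point property, Dependent Choices, measurable selections.}
\subjclass[2020]{47H10, 03E25, 47H40, 54H05}

\begin{abstract}
Gregoriades proved from Dependent Choices that a Borel self-mapping of a weakly compact convex set in a separable Banach space has a minimal invariant closed convex set. We remove both separability and measurability, with weak compactness understood in \Smul's form, and we determine how much choice is needed. For a continuous mapping none is needed. For an arbitrary mapping the statement is equivalent over $\ZF$ to Dependent Choices for reals, and for an arbitrary family of mappings it is equivalent to Dependent Choices. For non-expansive mappings of a separable set the construction is measurable in parameters, which answers a question of Gregoriades on the Borel selection of fixed points.
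\end{abstract}

\maketitle

\subsection*{Introduction.} Let $F$ be a convex subset of a real normed space and let $\ca{T}$ be a family of mappings from $F$ to $F$. By an \emph{invariant set} we always mean a non-empty closed convex $K \subseteq F$ such that $T[K] \subseteq K$ for all $T \in \ca{T}$. It is \emph{minimal} if no proper subset of it is an invariant set. A mapping is \emph{non-expansive} if it is $1$-Lipschitz, and a Banach space has the \emph{fixed point property} if each non-expansive self-mapping of each of its non-empty weakly compact convex subsets fixes a point.

Most proofs of the fixed point property begin by passing to a minimal invariant set with Zorn's Lemma, cf.\ \cite{GK}; this is still so in recent work such as \cite{Ba}. Under the hypothesis of normal structure there are proofs that avoid Zorn's Lemma, cf.\ \cite{Fu,Ki}, and see \cite{BK} for further constructive aspects of the theory. Gregoriades \cite{Gr} treated the minimal set itself. He proved in $\ZF + \DC$ that it exists when $F$ is a non-empty weakly compact convex subset of a \emph{separable} Banach space and $\ca{T}$ consists of one \emph{Borel-measurable} mapping. His proof shows that weak compactness is a coanalytic property and then applies Kondo's Uniformization Theorem. He also asked what can be done in weaker theories.

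We show that neither hypothesis is needed and we find the exact cost of the result (Theorem \ref{theorem main} and Corollary \ref{corollary equivalences}). Over $\ZF$, in arbitrary normed spaces, the situation is as follows.
\begin{center}
\smallskip
\begin{tabular}{l|l}
The family $\ca{T}$ & The existence of minimal sets is\\ \hline
countably many continuous mappings & provable\\
one arbitrary mapping & equivalent to $\DCR$\\
an arbitrary family & equivalent to $\DC$
\end{tabular}
\smallskip
\end{center}
So for a non-expansive mapping the method of minimal sets requires no choice at all, while the theorem of \cite{Gr}, as stated, is not provable in $\ZF$ (Corollary \ref{corollary not in ZF}). The word ``countably'' cannot be dropped from the first line even for non-expansive mappings. Since the weak topology of a non-separable space may be trivial in $\ZF$, we express weak compactness by \Smul's classical criterion (Definition \ref{definition Smulian}). Every non-empty weakly compact convex set satisfies it if the space is separable, or if the Hahn-Banach Theorem is granted.

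It is also asked in \cite{Gr} whether, in a separable Banach space with the fixed point property, fixed points of a Borel family of non-expansive mappings can be chosen by a Borel function. The answer is affirmative, for any measurable space of parameters (Corollary \ref{corollary fixed points}).

All the positive results come from one lemma, which says that a minimal set is reached after $\om$ nearly optimal steps. Taking nearly optimal steps is the device behind the ordering principle of Brezis and Browder \cite{BB}, and Morillon \cite{Mo1,Mo2} uses it with distance functions to study weak compactness in $\ZF + \DC$. The reduction of a continuous mapping to a separable invariant set is classical, cf.\ \cite{GK}. Together with the absoluteness argument remarked on in \cite{Gr}, it suggests another route to the first line of the table. Our proof is direct, and this is what yields measurability.

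We now fix the terminology. We work in $\ZF$ and mention every use of choice. A \emph{tree} on a set $A$ is a non-empty set of finite sequences from $A$ which is closed under initial segments, and it is \emph{pruned} if each of its members has a proper extension in it. We write $s \sqsubseteq t$ when $s$ is an initial segment of $t$, and $|s|$ for the length of $s$. The axiom of \emph{Dependent Choices} $\DC$ says that every pruned tree has an infinite branch, and $\DCR$ says the same for trees on $\R$. Here $\R$ may be replaced by $\ca{N} = \om^\om$ or by the irrationals of $[0,1]$, since these sets are equinumerous in $\ZF$. By $\ACR$ we denote countable choice for sets of reals, which follows from $\DCR$. \emph{Countable Multiple Choice} $\CMC$ says that for every sequence $(A_n)$ of non-empty sets there is a sequence of non-empty finite sets $B_n \subseteq A_n$. It implies $\ACR$ as well. Topological terms refer to the norm unless we say otherwise.

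\subsection*{\Smul\ sets.} If the Hahn-Banach Theorem fails, there is a non-zero normed space with trivial dual, and all its subsets are weakly compact, cf.\ \cite[Section 3.2]{Mo2}. We therefore use a formulation that does not mention the dual.

\begin{definition}\label{definition Smulian}
A non-empty convex subset $F$ of a normed space is a \emph{\Smul\ set} if every decreasing sequence of non-empty, convex, relatively closed subsets of $F$ has non-empty intersection.
\end{definition}

In $\ZFC$ the \Smul\ subsets of a Banach space are exactly the non-empty weakly compact convex ones, cf.\ \cite[V.6.2]{DS}. Without choice we have the following known facts, cf.\ \cite{Mo2}.

\begin{lemma}\label{lemma Smulian}
\textup{(1)} A \Smul\ set $F$ is closed, and every Cauchy sequence in $F$ converges in $F$.

\textup{(2)} Suppose that the normed space $X$ is separable, or that the Hahn-Banach Theorem holds. Then every non-empty weakly compact convex $F \subseteq X$ is a \Smul\ set, and a convex subset of $F$ is weakly compact exactly when it is closed.

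\textup{(3)} For every set $I$, every non-empty closed bounded convex subset of $\ell_2(I)$ is a \Smul\ set.
\end{lemma}

\begin{proof}
(1) Apply the definition to the sets $\set{x \in F}{\norm{x-y} \leq 2^{-n}}$, where $y$ is in the closure of $F$, and to the sets $F \cap \cconv\set{a_m}{m \geq n}$, where $(a_m)$ is a Cauchy sequence in $F$.

(2) In both cases a closed convex set can be separated from a point outside it by a continuous functional; for separable $X$ this is a theorem of $\ZF$, cf.\ \cite[Sections 1.2.3 and 3.3]{Mo2}. So the weak topology is Hausdorff and closed convex sets are weakly closed. Both assertions follow.

(3) Let $(C_n)$ be a decreasing sequence of non-empty closed bounded convex sets. Put $r = \sup_n \dist(0,C_n)$ and $A_n = \set{x \in C_n}{\norm{x} \leq r + 2^{-n}}$. These sets are non-empty, closed and decreasing, and the parallelogram law gives
\[
(\diam A_n)^2 \leq 4(r+2^{-n})^2 - 4\dist(0,C_n)^2 \longrightarrow 0.
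\]
Any decreasing sequence of non-empty closed sets $A_n \subseteq \ell_2(I)$ with diameters tending to $0$ has a common point. Indeed, for each $i \in I$ the sets $\set{x(i)}{x \in A_n}$ shrink to a single real $a(i)$. Passing to the limit in finite sums, we get $\norm{a-x} \leq \diam A_n$ for all $x \in A_n$. Hence $a \in \bigcap_n A_n$.
\end{proof}

The definition refers only to $F$, so it is unaffected by completing the ambient space. Thus it makes no difference below whether we speak of normed spaces or of Banach spaces.

\subsection*{The main result.} We state the existence theorem first and derive it from three lemmas. By Lemma \ref{lemma Smulian}(2), part (b) contains the theorem of \cite{Gr}.

\begin{theorem}\label{theorem main}
Let $F$ be a \Smul\ set in a normed space and let $\ca{T}$ be a family of mappings from $F$ to $F$. There is a minimal invariant set in each of the following cases.
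\begin{enumerate}
\item[(a)] The family $\ca{T}$ is countable and its members are continuous.
\item[(b)] $\DCR$ holds, and $\ca{T}$ is a single mapping or, more generally, is indexed by $\ca{N}$.
\item[(c)] $\DC$ holds.
\end{enumerate}
\end{theorem}

Fix $F$ and $\ca{T}$. For $x \in F$ let $H(x)$ be the intersection of all invariant sets containing $x$. It is an invariant set, and $H(z) \subseteq H(x)$ whenever $z \in H(x)$. For $x,y \in F$ put
\[
\delta(y,x) = \min\{1,\dist(y,H(x))\}.
\]
This function is $1$-Lipschitz in $y$, it vanishes exactly when $y \in H(x)$, and
\begin{equation}\label{equation monotone}
z \in H(x) \ \Longrightarrow \ \delta(y,z) \geq \delta(y,x).
\end{equation}

\begin{definition}
For a finite sequence $u = (x_0,\dots,x_n)$ in $F$ and $z \in F$ put
\[
\varphi_u(z) = \sum_{k_0 + \dots + k_n = 2^n} \delta\Big(2^{-n}\sum_{i \leq n} k_i x_i,\ z\Big),
\]
where the $k_i$ range over $\om$. A point $x' \in H(x_n)$ is a \emph{successor} of $u$ if
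\[
\varphi_u(x') \geq \sup\set{\varphi_u(z)}{z \in H(x_n)} - 2^{-n}.
\]
A sequence $(x_n)_{n \in \om}$ in $F$ is \emph{greedy} if $x_{n+1}$ is a successor of $(x_0,\dots,x_n)$ for all $n$.
\end{definition}

Since $\varphi_u$ is bounded, every $u$ has a successor. The next lemma is the key step.

\begin{lemma}\label{lemma greedy}
If $(x_n)_{n \in \om}$ is greedy, then the set
\[
C = \bigcap_{n \in \om} \cconv\set{x_m}{m \geq n}
\]
is a non-empty subset of $H(x_0)$, and $H(x)$ is minimal for every $x \in C$.
\end{lemma}

\begin{proof}
The set $C$ is non-empty because $F$ is a \Smul\ set. The sets $H(x_n)$ are closed, convex and decreasing, so $C \subseteq H(x_n)$ for all $n$. Let $D_n$ be the set of the points $2^{-n}\sum_{i \leq n} k_i x_i$ with $k_0 + \dots + k_n = 2^n$. Then $D_n \subseteq D_{n+1}$, and $C$ lies in the closure of $\bigcup_n D_n$.

Let $x \in C$ and $z \in H(x)$. Fix $n$ and put $u = (x_0,\dots,x_n)$. We have $z \in H(x_{n+1}) \subseteq H(x_n)$, and therefore $\varphi_u(z) \leq \varphi_u(x_{n+1}) + 2^{-n}$. By \eqref{equation monotone}, each term of the sum $\varphi_u(z)$ is at least the corresponding term of $\varphi_u(x_{n+1})$. So no term exceeds its counterpart by more than $2^{-n}$. As $x \in H(x_{n+1})$, it follows that for all $y \in D_n$
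\[
\delta(y,z) \leq \delta(y,x_{n+1}) + 2^{-n} \leq \norm{x-y} + 2^{-n},
\]
and hence $\delta(x,z) \leq 2\norm{x-y} + 2^{-n}$. Letting $n \to \infty$ we obtain $\delta(x,z) \leq 2\norm{x-y}$ for all $y \in \bigcup_n D_n$. Thus $\delta(x,z) = 0$, that is, $x \in H(z)$.

If now $K \subseteq H(x)$ is an invariant set and $z \in K$, then $H(x) \subseteq H(z) \subseteq K$.
\end{proof}

It remains to produce a greedy sequence. For this we describe $H(x)$ from the inside, first for continuous mappings.

Suppose that $\ca{T} = \set{T_k}{k \in \om}$. Consider the formal expressions obtained from a symbol for the identity by finitely many applications of the rules $W \mapsto T_k \circ W$ and $(V,W) \mapsto \frac{1}{2}(V+W)$. We fix an enumeration of these expressions, independent of $F$ and of the mappings, and we let $W_j: F \to F$ be the mapping denoted by the $j$-th one.

\begin{lemma}\label{lemma words}
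If every $T_k$ is continuous, then $H(x)$ is the closure of $\set{W_j(x)}{j \in \om}$, and so
\begin{equation}\label{equation words}
\delta(y,x) = \inf_j \min\{1,\norm{y - W_j(x)}\}.
\end{equation}
Each $\varphi_u$ is upper semicontinuous. If every $T_k$ is non-expansive, then each $\varphi_u$ is continuous.
\end{lemma}

\begin{proof}
An invariant set containing $x$ contains every $W_j(x)$. Conversely, the set of these points contains $x$ and is closed under midpoints and under each $T_k$. Its closure is therefore convex, and is invariant by continuity.

The $W_j$ are continuous, so \eqref{equation words} shows that $\delta(y,\cdot)$ is upper semicontinuous. In the non-expansive case the $W_j$ are non-expansive, so $\delta(y,\cdot)$ is $1$-Lipschitz.
\end{proof}

For discontinuous mappings $H(x)$ need not be separable, but it can still be coded by reals.

\begin{lemma}\label{lemma coding}
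Assume $\ACR$. If $\ca{T} = \set{T_\gamma}{\gamma \in \ca{N}}$ and $x_0 \in F$, then there is a partial function $\pi$ from $\ca{N}$ to $F$ whose range contains $H(x_0)$.
\end{lemma}

\begin{proof}
Fix a bijection $\alpha \mapsto (\alpha^*,(\alpha)_0,(\alpha)_1,\dots)$ from $\ca{N}$ onto $\{0,1,2,3\} \times \ca{N}^\om$. Let $\pi \subseteq \ca{N} \times F$ be the least relation closed under the following rules.
\begin{enumerate}
\item[(0)] If $\alpha^* = 0$, then $\pi(\alpha,x_0)$.
\item[(1)] If $\alpha^* = 1$ and $\pi((\alpha)_0,y)$, then $\pi(\alpha,T_{(\alpha)_1}(y))$.
\item[(2)] If $\alpha^* = 2$, $\pi((\alpha)_0,y)$ and $\pi((\alpha)_1,y')$, then $\pi(\alpha,\frac{1}{2}(y+y'))$.
\item[(3)] If $\alpha^* = 3$, $(y_n)$ converges to $y$ in $F$, and $\pi((\alpha)_n,y_n)$ for all $n$, then $\pi(\alpha,y)$.
\end{enumerate}
By leastness, every pair $(\alpha,y) \in \pi$ is the conclusion of rule $\alpha^*$ with premises in $\pi$. Consequently the pairs $(\alpha,y) \in \pi$ for which $y$ is the only point related to $\alpha$ also form a relation closed under the rules. That relation must be $\pi$, so $\pi$ is a partial function.

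Its range $K$ contains $x_0$ and is closed under midpoints and under every $T_\gamma$. Let $y$ be in the closure of $K$. By $\ACR$ there are $\alpha_n$ in the domain of $\pi$ with $\norm{\pi(\alpha_n) - y} < 2^{-n}$, and then $y \in K$ by rule (3). Thus $K$ is closed, hence convex. So it is an invariant set and $H(x_0) \subseteq K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem main}]
Fix $x_0 \in F$. By Lemma \ref{lemma greedy} it suffices to find a greedy sequence starting at $x_0$. The finite sequences that start at $x_0$, and in which each later entry is a successor of the sequence of entries before it, form (with the empty sequence) a pruned tree $S$ on $H(x_0)$. We need an infinite branch of $S$. In case (c) it is given by $\DC$.

In case (b) take $\pi$ from Lemma \ref{lemma coding}. The finite sequences $(\alpha_0,\dots,\alpha_n)$ with $(\pi(\alpha_0),\dots,\pi(\alpha_n)) \in S$ form a pruned tree on $\ca{N}$. It has an infinite branch by $\DCR$, and we apply $\pi$ to that branch.

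In case (a), Lemma \ref{lemma words} shows that the successors of any non-empty $u \in S$ form a non-empty \emph{closed} subset of $H(x_0)$. So it is enough to define a choice function on the non-empty closed sets $A \subseteq H(x_0)$. The points $d_j = W_j(x_0)$ are dense in $H(x_0)$. Given $A$, let $a_k$ be the first $d_j$ such that
\[
\dist(d_j,A) < 2^{-k} \quad \text{and, if $k \geq 1$,} \quad \norm{d_j - a_{k-1}} < 3 \cdot 2^{-k}.
\]
Such a $d_j$ exists by density, since $\dist(a_{k-1},A) < 2 \cdot 2^{-k}$ when $k \geq 1$. The sequence $(a_k)$ is Cauchy, so it converges by Lemma \ref{lemma Smulian}(1). Its limit lies in $A$ and is the point we assign to $A$.
\end{proof}

\subsection*{The converse implications.} We now show that the axioms in Theorem \ref{theorem main} cannot be weakened. We identify the Hilbert cube $Q = [0,1]^\om$ with a convex subset of $\ell_2$ through $x \mapsto (2^{-n}x(n))_{n \in \om}$. It is norm compact, provably in $\ZF$.

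\begin{theorem}\label{theorem converse}
\textup{(a)} If every mapping $T: Q \to Q$ has a minimal invariant set, then $\DCR$ holds.

\textup{(b)} Let $0 < \ep \leq 1$. If for every set $I$ every family of $(1+\ep)$-Lipschitz self-mappings of the closed unit ball of $\ell_2(I)$ has a minimal invariant set, then $\DC$ holds.

\textup{(c)} If every family of non-expansive self-mappings of every \Smul\ set has a minimal invariant set, then $\CMC$ holds.
\end{theorem}

\begin{proof}[Proof of \textup{(a)}]
Suppose that $S$ is a pruned tree on the irrationals of $[0,1]$ with no infinite branch. Then every $x \in Q$ has a longest initial segment $\sigma(x)$ in $S$. For $s \in S$ let $Q_s$ be the closed convex set of all $x \in Q$ that extend $s$.

Enumerate without repetitions, as $(q_k)_{k \in \om}$, the members of $Q$ with rational entries and finite support. Since $Q$ has no isolated points, every tail of the sequence of concatenations $(s^\frown q_k)_{k \in \om}$ is dense in $Q_s$. Also $\sigma(s^\frown q_k) = s$ for $s \in S$, because $q_k(0)$ is rational. Define
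\[
T(x) = \begin{cases} \sigma(x)^\frown q_{k+1}, & \text{if } x = \sigma(x)^\frown q_k,\\
\sigma(x)^\frown q_0, & \text{if there is no such } k. \end{cases}
\]
If $s \in S$ and $x \in Q_s$, then $s \sqsubseteq \sigma(x)$ and so $T(x) \in Q_s$. Hence every $Q_s$ is an invariant set.

Let $K$ be any invariant set, let $x \in K$ and put $s = \sigma(x)$. The orbit of $x$ contains a tail of $(s^\frown q_k)_{k \in \om}$, so $Q_s \subseteq K$. If $t \in S$ properly extends $s$, then $Q_t$ is an invariant set with $Q_t \subsetneq Q_s \subseteq K$. Thus $T$ has no minimal invariant set.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Let $S$ be a pruned tree, let $B$ be the closed unit ball of $\ell_2(S)$ and let $e_s$, $s \in S$, be the unit vectors. For $s \in S$ put
\[
v_s = \sum_{\emptyset \neq t \sqsubseteq s} 2^{-|t|}e_t, \qquad
C_s = \set{x \in B}{x(t) = v_s(t) \text{ whenever } 1 \leq |t| \leq |s|}.
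\]
The sets $C_s$ are closed and convex, $C_\emptyset = B$, and $v_t \in C_t \subseteq C_s$ when $s \sqsubseteq t$. If $s$ and $t$ are incomparable, take the least $i$ such that their initial segments of length $i$ differ. The coordinate at the initial segment of $s$ of length $i$ equals $2^{-i}$ on $C_s$ and $0$ on $C_t$. Hence
\begin{equation}\label{equation separated}
\dist(C_s,C_t) \geq 2^{-\min\{|s|,|t|\}}.
\end{equation}

For $u \in S$ let $Z_u$ be the union of the $C_t$ with $t \not\sqsubseteq u$. It is enough to take the $\sqsubseteq$-minimal such $t$, and these are pairwise incomparable and of length at most $|u|+1$. So $Z_u$ is closed by \eqref{equation separated}. Define
\[
\lambda_u(x) = \tfrac{\ep}{2}\min\{1,\dist(x,Z_u)\}, \qquad T_u(x) = x + \lambda_u(x)(v_u - x).
\]
Then $T_u$ maps $B$ to $B$, and it is $(1+\ep)$-Lipschitz because
\[
T_u(x) - T_u(y) = (1-\lambda_u(x))(x-y) + (\lambda_u(x) - \lambda_u(y))(v_u - y).
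\]
Each $C_t$ is invariant under each $T_u$: if $t \sqsubseteq u$ then $v_u \in C_t$, and otherwise $T_u$ is the identity on $C_t$.

Let $L$ be a minimal invariant set for $\set{T_u}{u \in S}$ and put $P = \set{t \in S}{L \cap C_t \neq \emptyset}$. By minimality $L \subseteq C_t$ for all $t \in P$. So $P$ is a chain by \eqref{equation separated}, and it contains $\emptyset$. We claim that it is infinite, in which case its union is an infinite branch of $S$.

Otherwise let $s$ be the longest member of $P$ and let $u \in S$ properly extend $s$. Then $L \cap Z_u = \emptyset$, so $\lambda_u > 0$ on $L$. Take $x \in L$ and the largest $\theta \in [0,1]$ such that $y = x + \theta(v_u - x)$ is in $L$. Since
\[
T_u(y) = x + \big(\theta + \lambda_u(y)(1-\theta)\big)(v_u - x)
\]
is in $L$, we must have $\theta = 1$. Thus $v_u \in L$ and $u \in P$, a contradiction.
\end{proof}

The mappings in the next proof are relatives of Alspach's example \cite{Al} and of the compressions used in combinatorics.

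\begin{proof}[Proof of \textup{(c)}]
First let $A$ be one non-empty set. A \emph{cylinder function} is a real function on $\{-1,1\}^A$ that depends on finitely many coordinates. Its mean $\E f$ is a finite average, and we put $\norm{f}_1 = \E|f|$ and $\norm{f}_2 = (\E f^2)^{1/2}$. Let $r_c$ be the coordinate function of $c \in A$. The finite products of distinct $r_c$ form an orthonormal basis of the cylinder functions. This identifies them with a dense subspace of $\ca{H}_A = \ell_2(I)$, where $I$ is the set of finite subsets of $A$. The norm $\norm{\cdot}_1$ extends by continuity to $\ca{H}_A$, and the extension is a norm because it dominates each coefficient.

Let $F_A$ be the $\norm{\cdot}_2$-closure of the set of cylinder functions $f$ with $0 \leq f \leq 1$ and $\E f = \frac12$. For $f,f' \in F_A$ we have
\begin{equation}\label{equation two norms}
\norm{f}_2^2 \leq \tfrac12, \qquad \norm{f-f'}_2^2 \leq \norm{f-f'}_1 \leq \norm{f-f'}_2.
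\end{equation}
Put $w_c(f) = \langle f,r_c \rangle$, and let $E_c$ be the orthogonal projection that averages over the coordinate $c$. For a cylinder function $f \in F_A$ define
\[
R_c f = g + r_c \min\{g,1-g\}, \quad \text{where } g = E_c f.
\]
This is again a cylinder function in $F_A$. The function $t \mapsto \min\{t,1-t\}$ is $1$-Lipschitz, and $\frac12(|a+b|+|a-b|) = |a|$ when $|b| \leq |a|$. Averaging first over the coordinate $c$, we therefore get
\[
\norm{R_c f - R_c f'}_1 = \norm{E_c f - E_c f'}_1 \leq \norm{f-f'}_1.
\]
By \eqref{equation two norms} and the completeness shown in the proof of Lemma \ref{lemma Smulian}(3), $R_c$ extends uniquely to a $\norm{\cdot}_1$-non-expansive self-mapping of $F_A$. For all $f \in F_A$ and $c,d \in A$ we have
\begin{equation}\label{equation coefficients}
w_d(R_c f) \geq w_d(f), \qquad w_c(R_c f) \geq \tfrac12 - \norm{E_c f}_2^2.
\end{equation}
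By continuity it suffices to check this for cylinder functions. If $d \neq c$, then $w_d(R_c f) = w_d(g) = w_d(f)$. Next write $f = g + r_c h$ with $h$ independent of the coordinate $c$. Then $|h| \leq \min\{g,1-g\}$. So $w_c(R_c f) = \E\min\{g,1-g\}$ is at least $\E h = w_c(f)$, and it is also at least $\E(g(1-g)) = \frac12 - \norm{g}_2^2$.

We claim that for every $f \in F_A$ there is a $c$ with $w_c(R_c f) > 0$. Otherwise \eqref{equation two norms} and \eqref{equation coefficients} give $\norm{E_c f}_2^2 \geq \frac12 \geq \norm{f}_2^2$ for all $c$. Then $\norm{f}_2^2 = \frac12$ and $E_c f = f$ for all $c$. The latter forces $f$ to be the constant $\frac12$, which contradicts the former.

Now let $(A_n)_{n \geq 1}$ be a sequence of non-empty sets. Let $X$ consist of the sequences $x = (f_n) \in \prod_n \ca{H}_{A_n}$ for which $|x|^2 = \sum_n 2^{-n}\norm{f_n}_2^2$ is finite, with the norm $\norm{x} = \sum_n 2^{-n}\norm{f_n}_1$. Put $F = \prod_n F_{A_n}$; it contains the sequence of constants $\frac12$. By Lemma \ref{lemma Smulian}(3) it is a \Smul\ set for the Hilbert norm $|\cdot|$. By \eqref{equation two norms} we have $|x-y|^2 \leq \norm{x-y} \leq |x-y|$ on $F$, so it is a \Smul\ set for $\norm{\cdot}$ too.

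Let $\ca{T}$ consist of the non-expansive mappings that apply some $R_c$, $c \in A_n$, to the $n$-th entry and leave the other entries unchanged. Let $L$ be a minimal invariant set. For $c \in A_n$ the functional $x \mapsto w_c(f_n)$ is linear and continuous, and by \eqref{equation coefficients} no member of $\ca{T}$ decreases it. Its non-empty superlevel sets in $L$ are therefore invariant, and so it has a constant value $a_{n,c}$ on $L$. For each $n$ we have $\sum_c a_{n,c}^2 \leq 1$ by Bessel's inequality, and some $a_{n,c}$ is positive by the claim. Hence the sets
\[
B_n = \set{c \in A_n}{2a_{n,c} > \textstyle\sup_{d \in A_n} a_{n,d}}
\]
are finite and non-empty.
\end{proof}

Theorems \ref{theorem main} and \ref{theorem converse}, together with Lemma \ref{lemma Smulian}, give the following.

\begin{corollary}\label{corollary equivalences}
Over $\ZF$, the axiom $\DCR$ is equivalent to each of these statements:
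\begin{enumerate}
\item every self-mapping of a \Smul\ set has a minimal invariant set;
\item every self-mapping of a non-empty weakly compact convex subset of a separable Banach space has a minimal invariant set.
\end{enumerate}
The axiom $\DC$ is equivalent to the statement that every family of self-mappings of a \Smul\ set has a minimal invariant set.
\end{corollary}

In the next result the Borel sets are, as usual, the members of the $\sigma$-algebra generated by the open sets. They are not assumed to have codes.

\begin{corollary}\label{corollary not in ZF}
If $\ZF$ is consistent, it does not prove that every Borel-measurable $T: Q \to Q$ has a minimal invariant set.
\end{corollary}

\begin{proof}
In the Feferman-Levy model $\R$ is a countable union of countable sets, cf.\ \cite[Theorem 10.6]{Je}. There $\ACR$ fails, since otherwise $\R$ would be countable, and so $\DCR$ fails. By Theorem \ref{theorem converse}(a) some $T: Q \to Q$ has no minimal invariant set. In this model every subset of $Q$ is a countable union of countable sets, hence Borel. So $T$ is Borel-measurable.
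\end{proof}

\begin{remark}
These failures are not caused by our definition of compactness. In Cohen's basic model the Boolean Prime Ideal Theorem holds and $\ACR$ fails, cf.\ \cite{HL,Je}. The former implies the Hahn-Banach Theorem and the weak compactness of Hilbert balls, cf.\ \cite{Mo2}. So in that model the hypotheses of all three parts of Theorem \ref{theorem converse} are false, and the sets used in the proofs are weakly compact in the ordinary sense.
\end{remark}

\subsection*{Measurable choice of minimal sets.} In this last part we work in $\ZF + \DC$, as in \cite{Gr}. The Effros-Borel $\sigma$-algebra on the closed subsets of a Polish space is generated by the sets $\set{C}{C \cap U \neq \emptyset}$ with $U$ open. By the theorem of Kuratowski and Ryll-Nardzewski, there is a function $d$, measurable for this $\sigma$-algebra, such that $d(C) \in C$ for all non-empty closed $C$, cf.\ \cite[Theorem 12.13]{Ke}. A separable \Smul\ set is a Polish space by Lemma \ref{lemma Smulian}(1).

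\begin{theorem}\label{theorem measurable}
Let $(Z,\Sigma)$ be a measurable space and let $F$ be a separable \Smul\ set. Suppose that $T_z: F \to F$ is non-expansive for every $z \in Z$, and that $z \mapsto T_z(x)$ is measurable for every $x \in F$. Write $H_z(x)$ for the least invariant set of $T_z$ containing $x$. Then for every $a \in F$ there is a measurable $f: Z \to F$ such that, for all $z \in Z$, we have $f(z) \in H_z(a)$ and $L_z = H_z(f(z))$ is a minimal invariant set of $T_z$. Moreover $z \mapsto L_z$ is Effros-Borel measurable.
\end{theorem}

\begin{proof}
We write $W^z_j$, $\delta^z$ and $\varphi^z_u$ for the objects associated with $T_z$. A measurable $h: Z \to F$ is a pointwise limit of countably valued measurable functions, so $z \mapsto T_z(h(z))$ is measurable. By induction on expressions, so is $z \mapsto W^z_j(h(z))$ for every $j$. It follows from \eqref{equation words} that $z \mapsto \delta^z(g(z),h(z))$ is measurable whenever $g$ and $h$ are.

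We define measurable functions $x_n: Z \to F$, starting with $x_0(z) = a$. Given $x_0,\dots,x_n$, put $u(z) = (x_0(z),\dots,x_n(z))$ and
\[
\psi_j(z) = \varphi^z_{u(z)}\big(W^z_j(x_n(z))\big).
\]
Each $\psi_j$ is measurable. By Lemma \ref{lemma words} the function $\varphi^z_{u(z)}$ is continuous, so its supremum on $H_z(x_n(z))$ equals $\sup_i \psi_i(z)$. Let $j(z)$ be the least $j$ with $\psi_j(z) > \sup_i \psi_i(z) - 2^{-n}$, and put $x_{n+1}(z) = W^z_{j(z)}(x_n(z))$. Then $x_{n+1}$ is measurable, and $(x_n(z))_{n \in \om}$ is greedy for $T_z$ for every $z$.

Put $C_n(z) = \cconv\set{x_m(z)}{m \geq n}$ and $C(z) = \bigcap_n C_n(z)$. For $y \in F$ the function $z \mapsto \dist(y,C_n(z))$ is measurable, being an infimum over the countably many rational convex combinations. Furthermore
\[
\dist(y,C(z)) = \sup_n \dist(y,C_n(z)).
\]
Indeed, if $r$ exceeds the right side, the sets $\set{x \in C_n(z)}{\norm{x-y} \leq r}$ are non-empty, closed, convex and decreasing, so they have a common point. The other inequality is clear. Thus $\set{z}{C(z) \cap U \neq \emptyset} \in \Sigma$ for every open ball $U$ of $F$, and by separability for every open $U$.

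The function $f(z) = d(C(z))$ is therefore measurable, and by Lemma \ref{lemma greedy} it is as required. Finally, $L_z$ meets an open set $U$ exactly when $W^z_j(f(z)) \in U$ for some $j$.
\end{proof}

\begin{corollary}\label{corollary fixed points}
Let $F$ be a non-empty weakly compact convex subset of a separable Banach space with the fixed point property, and let $(T_z)_{z \in Z}$ be as in Theorem \ref{theorem measurable}. There are measurable functions $f_k: Z \to F$, $k \in \om$, such that for every $z$ the set $\set{f_k(z)}{k \in \om}$ is a dense subset of the set of fixed points of $T_z$.
\end{corollary}

\begin{proof}
Let $(a_k)$ be dense in $F$, and let $f_k$ be given by Theorem \ref{theorem measurable} for $a = a_k$. The minimal set $H_z(f_k(z))$ contains a fixed point of $T_z$, so it is a singleton and $f_k(z)$ is that fixed point. If $p$ is any fixed point of $T_z$, then $\set{x \in F}{\norm{x-p} \leq \norm{a_k-p}}$ is an invariant set containing $a_k$. Hence $\norm{f_k(z) - p} \leq \norm{a_k - p}$, and density follows.
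\end{proof}

Taking for $Z$ a Polish space with its Borel sets, we obtain the Borel selection asked for in \cite{Gr}. (Convexity of $F$ is implicit in that question, since otherwise there may be no fixed points.)

\begin{remark}
The approach proposed in \cite{Gr} relies on the set of fixed points being weakly closed, and this need not be the case. In $\ell_2 \oplus_\infty \R$ the non-expansive mapping $(x,t) \mapsto (x,\norm{x})$ of $B_{\ell_2} \times [0,1]$ fixes every $(e_n,1)$ but not their weak limit $(0,1)$.

Corollary \ref{corollary fixed points} is a random fixed point theorem. The earlier theorems of this kind that we know of impose further conditions on the space or the mapping, assume that $\Sigma$ is closed under the Suslin operation, or allow an exceptional null set; cf.\ \cite{Xu1,Xu2,DLX} and the survey \cite{GTMS}. The fixed point property has recently been announced for all reflexive spaces \cite{OA} and for all spaces isomorphic to a subspace of $c_0$ \cite{Ba}. Granting these results, which we do not use elsewhere, the corollary applies to all separable spaces in both classes.
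\end{remark}

For uncountable families of non-expansive mappings our bounds do not meet. The existence of minimal sets follows from $\DC$ and implies $\CMC$, and we leave its exact strength open.

\begin{question}
Does countable choice imply that every family of non-expansive self-mappings of a \Smul\ set has a minimal invariant set?
\end{question}

\end{document}
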